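\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{rmrk}{Remark}[section]
\def\Gr{{\sf Gr}}

\begin{document}
\title{Power-Free Words and Binary Patterns:\\ Counting in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The exact number of square-free words of length $n$ over a fixed alphabet is shown to be computable in time $2^{o(n)}$. The same is proved for every power-free language with a rational exponent, and for every language avoiding finitely many binary patterns in which no variable occurs just once. For exponents at least 2, the running time is $2^{O(n\log n/2^{\sqrt{\log n}})}$. The first $n$ digits of the growth rates of these languages are computable within the same bounds. The proof turns avoidance into a signed sum of systems of equalities between factors, and finds a separator of sublinear size in each system.
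\end{abstract}

\section{Introduction}

A set of forbidden repetitions raises two questions: whether arbitrarily long words avoid it, and how many words of each length do so. The first goes back to Thue \cite{Thue}. Merca\c{s}, Ochem, Samsonov, and Shur \cite{MOSS} answered it for binary words and the sets $\{{\sf xxx},P\}$, where $P$ is a binary pattern. They also showed that all infinite languages arising in this way, except the overlap-free one, grow exponentially, and they bounded the growth rates from both sides. Here we study the second question in its exact form.

For languages of polynomial growth this question is well understood. The numbers of binary overlap-free words satisfy recurrences that are easy to evaluate \cite{Car,Cas}, and the same is true up to the exponent $7/3$ \cite{BCJ}. Nothing similar is known for power-free languages of exponential growth. The enumeration of square-free words appears on the list of important open problems drawn up at Oberwolfach in 2010 \cite{List}. Richard and Grimm \cite{RG} conjectured that the generating function of ternary square-free words has a natural boundary, which would rule out any linear recurrence with polynomial coefficients.

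Exact values have been obtained by extensive computations; see \cite{BEG,Gri} for ternary square-free words and \cite{GH} for binary cube-free words. The available methods either generate the words or list the minimal forbidden words, as in the cluster method \cite{NZ}, and in both cases the list is exponentially long. The growth rates are in a similar position. The methods of Kolpakov \cite{Kol} and Shur \cite{Sh10,Sh12} give very accurate bounds, but the automata involved grow exponentially with the number of digits sought. Bui and Rosenfeld \cite{BR} prove that the growth rate is computable under an explicit condition, by an algorithm that itself needs the exact counts. To our knowledge, no $2^{o(n)}$ algorithm for either task was known for any power-free language of exponential growth.

\smallskip
We give such algorithms for all these languages. A pattern is called \emph{doubled} if each of its variables occurs in it at least twice. We write $C_L(n)$ for the number of words of length $n$ in $L$, and $\Gr(L)$ for the growth rate of $L$.

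\begin{thrm}[Main theorem]\label{main}
Let $L$ be a language over a fixed finite alphabet.\\
1) If $L$ is the $\beta$-free or $\beta^+$-free language for a rational $\beta\ge2$, then $C_L(n)$ can be computed in time
$$
2^{O(n\log n/2^{\sqrt{\log n}})}.
$$
2) If $L$ is the $\beta$-free or $\beta^+$-free language for a rational $\beta>1$, or $L$ consists of all words avoiding a nonempty finite set of doubled binary patterns, then $C_L(n)$ can be computed in time
$$
2^{O(n\log\log n/\log n)}.
$$
3) In both cases, $\Gr(L)$ can be computed with error at most $2^{-n}$ within the same time bound.\\
All the algorithms are deterministic and use polynomial space.
\end{thrm}

Statement 1 covers square-free and cube-free words. Statement 2 covers Dejean's threshold languages, and the languages of cube-free words avoiding any of the minimal avoidable patterns found in \cite{MOSS}. The gain is asymptotic: we claim no new numerical values, and we do not know whether polynomial time is possible.

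The difficulty is that a square can tie together letters at any distance. We first remove the long repetitions by a short form of inclusion--exclusion. Each resulting term asks for the number of words that satisfy some equalities between factors together with some short-range conditions. Equalities can occur at all scales, but they cannot merge many free letters at every scale. This is what allows us to cut the system into small independent parts.

Several ingredients have predecessors. Inclusion--exclusion over forbidden factors is the method of Goulden and Jackson \cite{GJ,NZ}. Systems of equalities between factors are studied algorithmically in \cite{GKRRW}, and Lemma~\ref{tracks} is a discrete form of the Euler characteristic count for systems of identified intervals. Solving a problem by exhausting a separator goes back to Lipton and Tarjan \cite{LT}. Discarding a cheap range of scales is reminiscent of Valiant's depth reduction \cite{Val}. For a different model, self-avoiding walks, a subexponential counting algorithm based on inclusion--exclusion was found by Zbarsky \cite{Zb}.

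\smallskip
Section~\ref{prel} fixes the notation. In Sect.~\ref{sep} we count the solutions of a single system. Power-free languages are reduced to such systems in Sect.~\ref{pow}, and binary patterns in Sect.~\ref{pat}; this proves statements 1 and 2 of Theorem~\ref{main}. Statement 3 is derived in Sect.~\ref{rate}.

\section{Preliminaries}\label{prel}

Words are taken over an alphabet of $k$ letters, and $w[i]$ is the $i$th letter of $w$. A word has \emph{period} $p$ if its letters at distance $p$ agree. Its \emph{exponent} is its length divided by its least period. A word is \emph{$\beta$-free} if all its factors have exponent less than $\beta$, and \emph{$\beta^+$-free} if they have exponent at most $\beta$. A \emph{binary pattern} is a nonempty word over the variables $\sf x,y$. A word \emph{avoids} a pattern if none of its factors arises from the pattern by substituting nonempty words for the variables.

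All our languages are \emph{factorial}, that is, closed under taking factors. For such a language the limit $\Gr(L)=\lim C_L(n)^{1/n}$ exists and equals $\inf C_L(n)^{1/n}$. A \emph{minimal forbidden word} is a word outside $L$ whose proper factors all lie in $L$. Logarithms are binary, implied constants depend only on $L$, and $n$ is assumed to be large.

Fix the length $n$ and call the integers $1,\dots,n$ \emph{positions}. We write $[a,b]$ for an interval of integers, and $U+p$ for the translate of a set $U$. A \emph{bond} is a pair $(U,p)$, where $p\ge1$ and both $U$ and $U+p$ are nonempty intervals of positions. It has \emph{domain} $U$, \emph{length} $|U|$, and \emph{shift} $p$, and it \emph{links} $i$ with $i+p$ for every $i\in U$. A word $w$ of length $n$ \emph{satisfies} the bond if $w[i]=w[i+p]$ for all $i\in U$. Let $\chi(U,p)$ be the indicator of this property, and put $\chi(U,p)=0$ if $(U,p)$ is not a bond.

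A satisfied bond is \emph{maximal} in $w$ if $w$ satisfies no bond with the same shift and a larger domain. The indicator that $([a,b],p)$ is maximal equals
\begin{equation}\label{max}
\chi([a,b],p)-\chi([a{-}1,b],p)-\chi([a,b{+}1],p)+\chi([a{-}1,b{+}1],p).
\end{equation}

Given a power-free language, call a bond $(U,p)$ \emph{forbidden} if $|U|\ge(\beta-1)p$ in the $\beta$-free case, or $|U|>(\beta-1)p$ in the $\beta^+$-free case. A word belongs to the language exactly when it satisfies no forbidden bond.

A \emph{local condition of range $r$} is a conjunction of polynomially many tests, each of which reads only the letters in a specified interval of at most $r$ positions and runs in polynomial time. A \emph{system} is a pair $(B,\Lambda)$, where $B$ is a set of bonds and $\Lambda$ is a local condition. Its \emph{solutions} are the words of length $n$ that satisfy $\Lambda$ and all bonds of $B$. For $A\ge1$, the set $B$ is \emph{$A$-sparse} if, for every $\sigma\ge1$, it has at most $An/\sigma$ bonds of shift greater than $\sigma$.

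\section{Solutions of sparse systems}\label{sep}

The following theorem is the core of the paper.

\begin{thrm}\label{count}
Let $(B,\Lambda)$ be a system in which $B$ is $A$-sparse and $\Lambda$ has range $r$. Let $K\ge2$ and $J\ge1$ be integers with $rK^{J+1}\le n$. Then the number of solutions can be computed in polynomial space and in time $2^{O(s)}n^{O(1)}$, where\\
1) $s=An/K+n/J$ in general;\\
2) $s=AJn/K+n/2^J$ if the length of every bond in $B$ is at least its shift.
\end{thrm}

A set of bonds \emph{generates} the least equivalence relation on positions under which linked positions are equivalent. A \emph{track} of such a relation is a sequence of classes of the form
$$
E,\ E+1,\ \dots,\ E+(\ell-1).
$$
We also use the word for the union of these classes. A position $i\in E+h$ lies in the interval $[i-h,\,i-h+\ell-1]$, which runs through the classes of the track in order.

\begin{lmm}\label{tracks}
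The classes of the relation generated by $N$ bonds can be partitioned, in polynomial time, into at most $4N+3$ tracks.
\end{lmm}

\begin{proof}
Write $\bar i$ for the class of $i$. Consider the digraph whose vertices are the classes and whose arcs are the distinct pairs $(\bar i,\overline{i+1})$. Let it have $v$ vertices and $R$ arcs. It is connected, so $R\ge v-1$. We show that $R\le v-1+N$.

For a real function $\varphi$ on the arcs, put $\Phi(i)=\sum_{h<i}\varphi(\bar h,\overline{h+1})$. If $(U,p)$ is one of the bonds and $i,i+1\in U$, then the arcs $(\bar i,\overline{i+1})$ and $(\overline{i+p},\overline{i+p+1})$ coincide. Hence $\Phi(i+p)-\Phi(i)$ takes a single value on $U$. The functions $\varphi$ for which all these $N$ values vanish form a space of dimension at least $R-N$. For such a $\varphi$, the function $\Phi$ is constant on classes, vanishes on $\bar1$, and determines $\varphi$. Thus $R-N\le v-1$.

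Every vertex other than $\bar n$ has an outgoing arc. So at most $2N$ arcs leave vertices of outdegree at least 2, and at most one further arc leaves $\bar n$. In the same way, at most $2N+1$ arcs enter $\bar1$ or a vertex of indegree at least 2. Delete all these arcs. Each remaining arc $(E,E')$ satisfies $E'=E+1$, since every position of $E$ is followed by a position of $E'$, and every position of $E'$ is preceded by a position of $E$. The remaining digraph is therefore a disjoint union of paths, and each path is a track. The number of paths is at most $v-(R-4N-2)\le4N+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Let $\approx$ be the relation generated by $B$. The solutions correspond to those assignments of letters to the $\approx$-classes that satisfy $\Lambda$. Form a graph $H$ on these classes, joining two classes if they contain positions at distance at most $r$.

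It suffices to construct, in polynomial time, a set $X$ of $O(s)$ vertices such that every component of $H-X$ has at most $n/K$ vertices. Indeed, the classes read by one test of $\Lambda$ are pairwise adjacent, so those outside $X$ lie in a single component. Once letters are assigned to $X$, the number of solutions is either zero or the product of the numbers of valid assignments for the components. Exhaustive search then takes time $k^{|X|+n/K}n^{O(1)}$ and polynomial space.

Put $\sigma_j=rK^{J-j}$, so that
$$
r=\sigma_J<\dots<\sigma_1<\sigma_0\le n/K.
$$
Let $\sim_j$ be generated by the bonds of $B$ with shift greater than $\sigma_j$. For $1\le j\le J$, the \emph{bonds of step $j$} are those with $\sigma_j<p\le\sigma_{j-1}$; adding them turns $\sim_{j-1}$ into $\sim_j$. A $\sim_{j-1}$-class, and each position in it, is \emph{active} at step $j$ if this class is not a whole $\sim_j$-class.

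Apply Lemma~\ref{tracks} to $\sim_{j-1}$, and cut the tracks obtained into pieces of at most $\sigma_{j-1}$ classes. We call these pieces the \emph{tracks of step $j$}. Their number is at most
$$
4An/\sigma_{j-1}+3+n/\sigma_{j-1}\le8An/\sigma_{j-1}.
$$
The \emph{border} of a track of $\sim_{j-1}$ consists of its first $\sigma_j$ and last $\sigma_j$ classes. If we choose at most one subtrack in each track of step $j$, then their borders together meet at most $16An/K$ vertices of $H$.

\smallskip\noindent
\emph{Claim 1}. Let $Y$ be a subtrack of a track of step $j$, and let $X$ contain every vertex of $H$ that meets the border of $Y$. Suppose that whenever a bond of step $j$ links a position in $Y$ with a position outside $Y$, the $\approx$-class of these positions is in $X$. Then every component of $H-X$ meeting $Y$ has at most $n/K$ vertices.

\smallskip
Take a position $i\in Y$ whose $\approx$-class is not in $X$. It is not in the border, so all positions within distance $\sigma_j$ of $i$ lie in $Y$. Every position linked with $i$ by a bond of $B$ also lies in $Y$. For shifts at most $\sigma_j$ this has just been said, for bonds of step $j$ it is the hypothesis, and for larger shifts it holds because $Y$ is a union of $\sim_{j-1}$-classes. Repeating the argument, we see that the whole $\approx$-class of $i$ lies in $Y$. Since $r\le\sigma_j$, all neighbours of this class in $H$ meet $Y$. Hence the whole component lies in $Y$, and it has at most $\sigma_{j-1}\le n/K$ vertices. This proves Claim 1.

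\smallskip
We now prove statement 1. Over all $J$ steps, the number of classes drops by less than $n$. Choose a step $j$ at which it drops by at most $n/J$. At most $2n/J$ classes are active at this step, because merging $h\ge2$ classes lowers the count by $h-1\ge h/2$. Let $X$ consist of the vertices of $H$ that meet an active class or the border of a track of step $j$. Then $|X|\le2n/J+16An/K$. If a bond of step $j$ links two positions that are not $\sim_{j-1}$-equivalent, then both are active. So Claim 1 applies to every track of step $j$, and these tracks cover all positions.

\smallskip
For statement 2 we use all the steps. If a track of step $j$ has an inactive class, its \emph{core} is the subtrack from its first inactive class to its last one, inclusive.

\smallskip\noindent
\emph{Claim 2}. Under the hypothesis of statement 2, no bond of step $j$ links a position in a core of step $j$ with a position outside this core.

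\smallskip
Let the core $Y$ have classes $E_0,\dots,E_{\ell-1}$, where $E_h=E_0+h$. Every position of $Y$ lies in an interval contained in $Y$ whose two ends are inactive. Consequently,
\begin{itemize}
\item[($*$)] an interval of active positions that meets $Y$ is contained in $E_1\cup\dots\cup E_{\ell-2}$.
\end{itemize}
Let $(U,p)$ be a bond of step $j$ and let $i\in U$. If $i\sim_{j-1}i+p$, there is nothing to prove. Otherwise, let $V=[a,b]$ be the largest subinterval of $U$ containing $i$ such that $x\not\sim_{j-1}x+p$ for all $x\in V$. Both $V$ and $V+p$ consist of active positions. By ($*$), it is enough to show that if one of them meets $Y$, then so does the other.

Suppose that $V$ meets $Y$; the case of $V+p$ is symmetric. By ($*$), we have $b\in E_h$ with $1\le h\le\ell-2$, and so $b+1\in E_{h+1}$. If $b+1\in U$, then $b+1+p\in E_{h+1}$ by the choice of $V$, whence $b+p\in E_h\subseteq Y$. If $a-1\in U$, then $a+p\in Y$ in the same way. In the remaining case $V=U$. As $|U|\ge p$, the union of $V$ and $V+p$ is then an interval of active positions, and ($*$) applies to it. This proves Claim 2.

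\smallskip
Let $X$ consist of the vertices of $H$ that meet the border of some core, together with the vertices that meet no core at all. There are at most $16AJn/K$ vertices of the first kind. All positions in a vertex of the second kind are active at every step. Each $\sim_j$-class inside such a vertex therefore contains at least two $\sim_{j-1}$-classes, and so the vertex has at least $2^J$ positions. Hence $|X|\le16AJn/K+n/2^J$. Every component of $H-X$ meets a core, and Claims 1 and 2 bound its size by $n/K$.
\end{proof}

\section{Power-free words}\label{pow}

In this section $L$ is the $\beta$-free or $\beta^+$-free language, and $m\le n$ is a parameter exceeding a suitable constant. By an \emph{expansion} of $L$ we mean a representation of its indicator on words of length $n$ as a sum of \emph{terms}, each of which is plus or minus the indicator of the set of solutions of a system. The terms of all expansions below can be listed in polynomial space, with polynomial time per term.

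\begin{thrm}\label{exppow}
The language $L$ has an expansion with $2^{O((n/m)\log n)}$ terms. In each term the set of bonds is $O(1)$-sparse and the local condition has range $O(m)$. If $\beta\ge2$, the length of every bond is at least its shift.
\end{thrm}

Ordinary inclusion--exclusion over all forbidden bonds has far too many terms. We group the bonds so that each term uses at most one bond from each group.

A \emph{probe} is a pair $g=(I,D)$, where $I$ is a nonempty interval of positions and $D$ is a nonempty interval of positive integers with
$$
\operatorname{diam}D:=\max D-\min D\le|I|/\beta.
$$
The probe \emph{covers} a bond $(U,p)$ if $I\subseteq U$ and $p\in D$. It \emph{finds} this bond in $w$ if, in addition, the bond is maximal in $w$.

\begin{lmm}\label{probes}
1) If a probe $(I,D)$ finds two different bonds in $w$, then $w$ satisfies a forbidden bond of shift at most $\operatorname{diam}D$.\\
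2) For every fixed $\varepsilon\in(0,1]$ there is a family $G_\varepsilon$ of $O(n/m)$ probes with the following properties. Every bond of shift $p>m$ and length at least $\varepsilon p$ is covered by a probe of the family with $\operatorname{diam}D<p$. For every $\sigma\ge1$, only $O(n/\sigma)$ probes of the family have $\max D>\sigma$.
\end{lmm}

\begin{proof}
Different maximal bonds with the same shift have disjoint domains. So the two bonds in statement 1 have shifts $p<p'$, and $w[i+p]=w[i]=w[i+p']$ for all $i\in I$. Thus $w$ satisfies the bond $(I+p,\,p'-p)$. This bond is forbidden because $|I|\ge\beta(p'-p)$.

For statement 2, take each power of two $Q$ with $m/2<Q\le n$, and put $q=\lfloor\varepsilon Q/2\rfloor$. Split the positions into consecutive blocks of length $q$, ignoring an incomplete last block. Split $[Q,2Q-1]$ into $O(1)$ intervals of diameter at most $q/\beta$. All pairs of a block and an interval give $O(n/Q)$ probes, and summing over $Q$ gives both bounds on their number. If $Q\le p<2Q$, then a domain of length at least $\varepsilon p\ge2q$ contains a block, and $q/\beta<p$.
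\end{proof}

\begin{proof}[Proof of Theorem~\ref{exppow}]
Let $\varepsilon=\min\{1,\beta-1\}$. Let $\Lambda(w)$ be the indicator that $w$ satisfies no forbidden bond of shift at most $m$; this is a local condition of range $O(m)$. For a probe $g$, let $N_g(w)$ be the number of forbidden bonds that $g$ finds in $w$. We claim that the indicator of $L$ equals
\begin{equation}\label{product}
\Lambda(w)\prod_{g\in G_\varepsilon}\bigl(1-N_g(w)\bigr).
\end{equation}
If $w\in L$, all factors are equal to 1. Suppose that $w\notin L$ and $\Lambda(w)=1$. Among the forbidden bonds satisfied by $w$, take one of least shift $p>m$, and extend it to a maximal bond. It is found by some $g=(I,D)\in G_\varepsilon$ with $\operatorname{diam}D<p$. By Lemma~\ref{probes},\,1 and the minimality of $p$, this probe finds no other bond. Hence $N_g(w)=1$ and the product vanishes.

By \eqref{max}, each factor $1-N_g$ is a signed sum of the constant 1 and $O(n^3)$ indicators of forbidden bonds covered by $g$. Multiplying out \eqref{product} gives $2^{O((n/m)\log n)}$ terms, each with at most one bond per probe. Sparseness follows from Lemma~\ref{probes},\,2. Finally, for $\beta\ge2$ the length of a forbidden bond is at least its shift.
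\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for counting power-free words]
We evaluate each term of the expansion by Theorem~\ref{count} and add the results.

If $\beta\ge2$, put $u=\lfloor\sqrt{\log n}\rfloor$, $m=K=2^u$, and $J=u-3$. The range is $r=O(2^u)$, so $rK^{J+1}=O(2^{u^2-u})$, which is at most $n$ for large $n$. There are $2^{O(n\log n/2^u)}$ terms, and each takes time $2^{O(un/2^u)}$ by Theorem~\ref{count},\,2. This proves statement 1.

For arbitrary $\beta>1$, put
\begin{equation}\label{param}
m=K=\lceil\log n\rceil^3,\qquad J=\max\{j: rK^{j+1}\le n\}=\Theta(\log n/\log\log n).
\end{equation}
There are $2^{O(n/\log^2n)}$ terms, and each takes time $2^{O(n/J)}$ by Theorem~\ref{count},\,1.
\end{proof}

\section{Binary patterns}\label{pat}

Now let $L$ consist of all words avoiding a nonempty finite set $S$ of doubled binary patterns, and let $t$ be the greatest length of a pattern in $S$. A $t$th power avoids no pattern of $S$, so all words in $L$ are $t$-free.

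\begin{thrm}\label{exppat}
The language $L$ has an expansion with $2^{O((n/m)\log^2n)}$ terms. In each term the set of bonds is $O(\log n)$-sparse and the local condition has range $O(m)$.
\end{thrm}

With the parameters \eqref{param}, this expansion has $2^{O(n/\log n)}$ terms, and Theorem~\ref{count},\,1 evaluates each of them in time $2^{O(n/J)}$. So Theorem~\ref{exppat} completes the proof of statement 2 of Theorem~\ref{main}.

\begin{proof}[Proof of Theorem~\ref{exppat}]
We use probes with $\beta=t$. In a $t$-free word, a probe finds either one bond or nothing; we call this its \emph{outcome}. The outcome decides, for every bond covered by the probe, whether the word satisfies it. We apply two rounds of probes to a $t$-free word $w$, and show that once the outcomes are known, membership of $w$ in $L$ is a local condition.

The first round is the family $G_\varepsilon$ with $\varepsilon=1/(2t)$. A bond of shift $p$ satisfied by a $t$-free word has length less than $tp$, so we discard the outcomes that violate this bound.

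Call two bonds $(U,p)$, $(U',p')$ found in the first round \emph{related} if $U\cap U'\ne\varnothing$ and $p\le p'\le tp$. The two bonds may coincide. For given $(U,p)$, the second bond must be found by a probe whose block has length $\Theta(p)$ and lies within distance $O(p)$ of $U$. There are $O(1)$ such probes. Hence there are $O(n/m)$ related pairs, and $O(n/\sigma)$ of them have $p>\sigma$. The \emph{anchors} of a related pair are the integers $z+ap$, where $z$ is an end of $U'$ and $|a|\le t$.

The second round depends on the outcomes of the first. For each related pair it covers every bond of the form $([i,i+\xi-1],\,i'-i)$ such that $0<i'-i\le tp$ and each of $i,i'$ is within distance $3t^2\xi$ of an anchor of the pair. This takes $O(\log n)$ probes per pair. Indeed, fix the two anchors $z_1,z_2$ and a power of two $Q$ with $Q\le\xi<2Q$, and put $q=\lceil Q/2\rceil$. Then $O(1)$ consecutive blocks of length $q$ around $z_1$ suffice for $I$. Likewise, $O(1)$ intervals of diameter at most $q/t$ around $z_2-z_1$, restricted to $[1,tp]$, suffice for $D$. Altogether, the two rounds have $O((n/m)\log n)$ probes, and $O((n/\sigma)\log n)$ of them have $\max D>\sigma$.

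A \emph{candidate} is a pattern from $S$ together with a starting position and lengths for its variables, such that the image fits into $[1,n]$. There are polynomially many candidates, and $w\in L$ exactly when none of them is an actual occurrence.

\smallskip\noindent
\emph{Claim}. Given the outcomes of both rounds, each candidate is either decided or reduced to a test on one interval of at most $2tm$ positions.

\smallskip
Rename the variables so that $\sf y$ has the greatest length $\eta$, and write the pattern as
$$
{\sf x}^{j_0}\,{\sf y}\,{\sf x}^{j_1}\,{\sf y}\cdots{\sf y}\,{\sf x}^{j_h},\qquad h\ge2.
$$
If $\eta\le m$, the whole candidate occupies at most $tm$ positions. So let $\eta>m$. Let the copies of $\sf y$ start at $c_1<\dots<c_h$, and put $V=[c_1,c_1+\eta-1]$.

The copies of $\sf y$ are equal exactly when $w$ satisfies the bonds $(V,c_i-c_1)$ for $2\le i\le h$. Their shifts lie between $\eta$ and $t\eta$, so the first round covers them. If one of them fails, or if $\sf x$ does not occur in the pattern, the candidate is decided. Otherwise, the first round has found maximal bonds $(U_i,c_i-c_1)$ with $V\subseteq U_i$. It remains to compare the copies of $\sf x$, whose length we denote by $\xi\le\eta$.

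\emph{Case 1}: every $U_i$ extends at least $t\xi$ positions beyond $V$ on both sides. Then all copies of $\sf y$ have the same left context and the same right context of length $t\xi$. Each copy of $\sf x$ lies in one of these contexts. So it equals a factor at a known place, either in the right context of the first $\sf y$ or in the left context of the second $\sf y$. These factors lie in $[c_2-t\xi,\,c_2+t\xi-1]$, and their starting positions are congruent to $c_2$ modulo $\xi$. If $\xi\le m$, comparing them is a test on at most $2tm$ positions. If $\xi>m$, each nontrivial comparison is a bond of length $\xi$ with shift between $\xi$ and $2t\xi$, and the first round covers it.

\emph{Case 2}: an end $z$ of some $U_i$ is at distance less than $t\xi$ from the corresponding end of $V$. Put $p=c_2-c_1=\eta+j_1\xi$. The bonds $(U_2,p)$ and $(U_i,c_i-c_1)$ are related. Since $c_{l+1}-c_l=p+(j_l-j_1)\xi$ for $1\le l<h$, every copy of $\sf x$ starts within distance $2t^2\xi$ of $c_1+ap$ for some $0\le a\le h$. Moreover, $c_1$ is within distance $2t\xi$ of $z$ or of $z-p$. So every copy of $\sf x$ starts within distance $3t^2\xi$ of an anchor. Any two copies are at distance at most $t\eta\le tp$, and hence the second round covers all comparisons between them. The claim is proved.

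\smallskip
For a list $o$ of outcomes, let $\Lambda_o$ be the condition, given by the claim, that no candidate is an occurrence. It is local of range $2tm$, and it may be identically false. The indicator of $L$ equals
\begin{equation}\label{outcomes}
[w\text{ is $t$-free}]\cdot\sum_o\,[\text{the outcomes on $w$ are }o]\cdot\Lambda_o(w),
\end{equation}
where brackets denote indicators.

The indicator of $o$ is a product over the probes. For the outcome ``$g$ finds a given bond'', the factor is the expression \eqref{max}. For the outcome ``$g$ finds nothing'', it is 1 minus the sum of these expressions over all bonds covered by $g$. The latter formula is valid on $t$-free words, which is enough because of the first factor in \eqref{outcomes}. Expand that first factor by Theorem~\ref{exppow} and multiply out. Each probe multiplies the number of terms by $n^{O(1)}$ and contributes at most one bond to a term. The bounds on the number of probes now give the theorem.
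\end{proof}

\begin{rmrk}
A local condition of bounded range can be added to every term at no extra cost. So statements 1 and 2 of Theorem~\ref{main} remain valid if finitely many factors are also forbidden, or if each position has its own list of admissible letters. In particular, one can count the words with a given prefix. Hence the word of any given lexicographic rank among the words of length $n$ in $L$ can be found within the same time bounds.
\end{rmrk}

\section{Growth rates}\label{rate}

Let $L$ be any language from Theorem~\ref{main}, and put $\alpha=\Gr(L)$. If $\alpha\le1$, then $\alpha\in\{0,1\}$ and there is nothing to compute. So we assume that $\alpha>1$. The numbers $C_L(n)^{1/n}$ may converge to $\alpha$ too slowly for our purpose, and we use Hadamard's determinant formula instead. Put
$$
H_d(n)=\det\bigl(C_L(n+i+j)\bigr)_{0\le i,j<d}.
$$

\begin{thrm}\label{hankel}
There are $d\ge1$ and $\theta<1$, depending only on $L$, such that
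$$
\bigl|H_d(n+1)/H_d(n)\bigr|^{1/d}=\alpha+O(\theta^n).
$$
\end{thrm}

Thus $\alpha$ is determined to within $2^{-n}$ by a bounded number of values of $C_L$ at arguments $O(n)$. Statement 3 of Theorem~\ref{main} follows from this and from statements 1 and 2.

The proof uses the cluster method \cite{GJ,NZ}, applied to the long forbidden words only. The bound on the cluster weights is the cancellation familiar from Anick's chains \cite{An}.

\begin{lmm}\label{mero}
The function $F(z)=\sum_nC_L(n)z^n$ is meromorphic in a disc centred at $0$ of radius greater than $1/\alpha$.
\end{lmm}

\begin{proof}
Consider a minimal forbidden word of length $\ell$. In the power-free case it is determined by a prefix of length at most $\ell/\beta$. In the case of patterns it is determined by a pattern and the images of its variables, whose total length is at most $\ell/2$. These shorter words belong to $L$. So there are $O(\mu^\ell)$ minimal forbidden words of length $\ell$, for some $\mu$ with $1<\mu<\alpha$.

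Let $L_m$ be the regular language obtained by forbidding only the minimal forbidden words of length at most $m$. Then $\alpha\le\Gr(L_m)\le C_L(m)^{1/m}$, so $\Gr(L_m)\to\alpha$. Fix $\alpha'>\alpha$ with $\alpha'\mu<\alpha^2$. Choose $m_0$ and $c\ge1$ such that, for every $\ell$, there are at most $c\alpha'^\ell$ words of length $\ell$ in $L_{m_0}$ and at most $c\mu^\ell$ minimal forbidden words of length $\ell$.

Let $m\ge m_0$, and call a minimal forbidden word \emph{long} if its length exceeds $m$. A \emph{cluster} on a word $v$ is a set of occurrences of long words that covers $v$ and has a connected intersection graph. For $|v|>1$, let $\gamma(v)$ be the sum of $(-1)^{|T|}$ over all clusters $T$ on $v$. Put $\gamma(v)=1$ if $v$ is a letter.

We first show that $|\gamma(v)|\le1$. No occurrence of a long word contains another, so the occurrences $I_1,\dots,I_h$ in $v$ are ordered in the same way by both ends. Let $\gamma_i$ be the signed number of connected sets of occurrences with first member $I_1$ and last member $I_i$. Then $\gamma_1=-1$, and for $i>1$ we have $\gamma_i=-\sum_{a\le j<i}\gamma_j$, where $a\le i$ is the least index such that $I_a$ meets $I_i$. So the $i$th partial sum of the $\gamma_j$ equals the $(a-1)$th one. By induction, all partial sums lie in $\{0,-1\}$, and hence $|\gamma_i|\le1$. For $|v|>1$, the number $\gamma(v)$ is $0$ or $\gamma_h$.

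Next we count the words $v\in L_m$ of length $\ell>1$ with $\gamma(v)\ne0$. In a minimal cover of $v$ by occurrences of long words, the members with odd numbers are pairwise disjoint, and so are those with even numbers. Hence at least half of $v$ is covered by at most $\ell/m$ disjoint occurrences. Their ends can be placed in at most $2^{\delta_m\ell}$ ways, where $\delta_m\to0$ as $m\to\infty$. The gaps between them are words of $L_{m_0}$. So the number of such $v$ is at most
$$
2^{\delta_m\ell}\,c^{2\ell/m+1}(\alpha'\mu)^{\ell/2}.
$$
We fix $m$ so large that this is $O(\rho^\ell)$ for some $\rho<\alpha$.

Apply inclusion--exclusion to the occurrences of long words in a word $w\in L_m$, and split each set of occurrences into clusters. This shows that the indicator of $w\in L$ equals the sum of $\gamma(v_1)\cdots\gamma(v_j)$ over all factorizations $w=v_1\cdots v_j$ into nonempty words. Take a partial deterministic automaton for $L_m$ whose states are all reachable and accepting, and let $M(v)$ be its transition matrix for the word $v$. Then $M(v)=0$ for $v\notin L_m$. Hence the matrix
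$$
\Psi(z)=\sum_{|v|\ge1}\gamma(v)M(v)z^{|v|}
$$
is holomorphic for $|z|<1/\rho$, and $\Psi(0)=0$. The function $F(z)$ is the sum of the entries of $(\mathrm{Id}-\Psi(z))^{-1}$ in the row of the initial state. It is therefore meromorphic for $|z|<1/\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hankel}]
The series $F$ has radius of convergence $1/\alpha$. By Lemma~\ref{mero}, its singularities on the circle $|z|=1/\alpha$ are finitely many poles. Let $d\ge1$ be the sum of their orders. Subtracting the principal parts, we get
$$
C_L(n)=a(n)+O(\rho_1^n)
$$
for some $\rho_1<\alpha$. Here $a(n)$ is a linear recurrence sequence of minimal order $d$ whose characteristic roots all have modulus $\alpha$.

The matrix $(a(n+i+j))_{0\le i,j<d}$ is the product of its value at $n=0$ and the $n$th power of a companion matrix. The value at $n=0$ is nonsingular because $d$ is minimal. So the determinant has modulus $c_0\alpha^{dn}$ with $c_0>0$. The entries are $O(n^d\alpha^n)$, and consequently
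$$
|H_d(n)|=c_0\alpha^{dn}\Bigl(1+O\bigl(n^{d^2}(\rho_1/\alpha)^n\bigr)\Bigr).
$$
Any $\theta$ with $\rho_1/\alpha<\theta<1$ has the required property.
\end{proof}

\begin{rmrk}
The constants $d$ and $\theta$ are built into the algorithm for a given language $L$; we do not claim a procedure that finds them from a description of $L$. The counting algorithms of Sects.~\ref{pow} and~\ref{pat} are explicit and do not use these constants.
\end{rmrk}

\end{document}
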